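\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\E}{\mathbb{E}}

\title{Online Fair Division by Raffle:\\ A Short Proof of Ex-Post Constant MMS Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible items are to be handed out to $n$ agents who arrive one at a time. Each agent has one of $k$ known additive valuations, drawn independently from a distribution $D$. Kulkarni, Mehta and Shahkar proved that if no valuation is too rare, then with high probability every agent can be given almost half of her maximin share (MMS). They treat known $D$ first. They then reach unknown $D$, under a stronger assumption, by adding a learning stage.

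We give one short proof of both theorems. Each item is raffled off independently, agents of the same type pool their winnings, and every type gets a small head start. The algorithm never estimates $D$, and the only outside tool in its analysis is a Chernoff bound. As a result, the assumption and the failure bound previously obtained for known $D$ carry over to unknown $D$. A standard further argument makes the algorithm deterministic.
\end{abstract}

\section{Introduction}\label{sec:intro}

A warehouse that serves requests as they come must decide what to give away before it knows who else will ask. When the goods are indivisible, a natural promise to make is that everyone will receive a fixed fraction of her \emph{maximin share} \cite{Bud}. Kulkarni, Mehta and Shahkar \cite{KMS} studied this promise in a model they call \textsc{OnlineKTypeFD}. The allocator knows the items, the number $n$ of agents, and a list of $k$ possible valuations, or \emph{types}. The following version of their lower bound shows that the list alone does not yield a constant fraction.

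\begin{example}
There are two agents and $2s$ items. One type values every item at $1$, so its maximin share is $s$. For each pair of items, another type values those two items at $1$ and the rest at $0$, so its maximin share is $1$. If the first agent has the first type and gets more than $1/s$ of her share, she takes at least two items. The second agent may want only those two. \qed
\end{example}

The main result of \cite{KMS} is that this obstacle disappears when types are drawn independently from a distribution $D$ whose smallest probability is not too small. Any fraction below $\frac12$ can then be given to all agents at once, with high probability.

Their proof has several layers. For known $D$, it reserves bundles for each type in advance. This requires a special ordering of the types, a three-case bound on the number of high-valued items, and an account of the value lost in two phases of reservation. For unknown $D$, it also estimates $D$ from the early agents, serves those agents by running an algorithm for adversarial arrivals on a random part of the items, and carries the resulting errors through the earlier analysis.

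\begin{center}
\fbox{\parbox{0.85\linewidth}{\centering Q. Is there one direct argument that gives these guarantees whether or not the distribution is known?}}
\end{center}

\paragraph{Our Contributions.}
We give such an argument. Theorem~\ref{thm:main} is an explicit failure bound for an algorithm that has no access to $D$. Both stochastic theorems of \cite{KMS} follow by substituting a value for one parameter (Corollary~\ref{cor:kms}). The algorithm differs from theirs and uses none of the layers listed above.

Section~\ref{sec:prelims} fixes notation, Section~\ref{sec:overview} states the results, and Section~\ref{sec:proof} contains the proof. The algorithm of \cite{KMS} for unknown $D$ is randomized, as is ours, but their algorithm for known $D$ is deterministic. Section~\ref{sec:det} recovers that feature too.

\paragraph{Other Related Work.}
We know of no proof of the two stochastic theorems other than the original one.

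\medskip
\noindent\textit{Agent arrivals with indivisible items.}
For adversarial arrivals, \cite{KMS} guarantee a $1/k$ fraction of the MMS and show that no more than $O(1/\sqrt{k})$ is possible. Zhou \cite{Zhou} proves that $1/\sqrt{k}$ is the right order. We neither use nor reprove these results. Without a list of types, Chawla, Huang, Kulkarni, Mehta and Shahkar \cite{SOS} obtain a constant fraction with constant probability against an oblivious adversary, and they show that a constant failure probability is unavoidable there. Li, Wang and Wu \cite{LWW} improve the constants for additive valuations and also treat chores.

\medskip
\noindent\textit{Ideas we borrow.}
From \cite{KMS} we take the separation of the items that all types value highly, the case split on their number, and their use for serving early agents while observing types. The slack gained by aiming below $\frac12$ and the use of concentration for a random split of the items also appear there. Sampling each item at a rate of order $1/n$ per agent is the starting point of \cite{SOS}, who note that independent samples vary too much to satisfy every agent. Pooling with a head start is our remedy. The offline step in Section~\ref{sec:large} is the familiar bag-filling argument for $\frac12$-MMS (see, e.g., \cite{GMT}). Rounding a growing fractional solution against thresholds drawn in advance is standard in online algorithms \cite{BN}. Section~\ref{sec:det} uses pessimistic estimators \cite{Rag}, a method Zhou applies to adversarial arrivals.

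\section{Notation and Preliminaries}\label{sec:prelims}

\subsection{Problem Setting}

Write $[n]=\{1,\dots,n\}$. An instance consists of a number $n$ of agents, a finite set $M$ of items, and nonnegative additive valuations $v_1,\dots,v_k$ on $M$, all known in advance. The agents' types are independent samples from $D=(p_1,\dots,p_k)$, and we write $p=\min_i p_i$. An agent announces her type when she arrives. She must then be given a bundle of unallocated items, which cannot be changed later.

\subsection{Fairness Notion}\label{sec:mms}

The maximin share $\MMS_i$ of type $i$ is the maximum of $\min_j v_i(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $M$. An algorithm is \emph{$\alpha$-MMS competitive} on a run if, for all $i$, each agent of type $i$ receives value at least $\alpha\MMS_i$. Otherwise it \emph{fails}. Throughout,
\[
0<\alpha<\tfrac12 \qquad\text{and}\qquad \gamma=1-2\alpha .
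\]

\noindent\textbf{Normalization.}
If $|M|<n$, all shares are zero, so assume $|M|\ge n$. If $\MMS_i>0$, replace each item value $v_i(g)$ by $\min\{1,v_i(g)/\MMS_i\}$. Every part of an optimal partition is then worth at least $1$. If $\MMS_i=0$, replace each $v_i(g)$ by $1$. In both cases
\[
v_i(g)\le 1 \ \text{ for all } g\in M, \qquad v_i(M)\ge n,
\]
and a bundle of new value at least $\alpha$ has original value at least $\alpha\MMS_i$. We use the new values from now on.\footnote{To avoid computing $\MMS_i$, use instead the largest $\tau$ with $\sum_g\min\{v_i(g),\tau\}\ge n\tau$. This is the truncated proportional share of \cite{BEF}. It is at least $\MMS_i$ and is computable in polynomial time.}

\medskip
\noindent\textbf{Tickets and weights.}
As in \cite{KMS}, type $i$ \emph{claims} a bundle $B$ if $v_i(B)\ge\alpha$. An item $g$ is \emph{high-valued} for $i$ if $v_i(g)\ge\alpha$, and \emph{low-valued} otherwise. Define its \emph{ticket length} and its \emph{weight} for type $i$ by
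\[
t_i(g)=\begin{cases}1&\text{if $g$ is high-valued for $i$,}\\ 2\alpha&\text{if $g$ is low-valued for $i$,}\end{cases}
\qquad\qquad
w_i(g)=\frac{v_i(g)}{t_i(g)}\in[0,1].
\]
Extend $w_i$ additively to bundles. Since $2\alpha w_i\le v_i\le w_i$, type $i$ claims every bundle of weight at least~$1$. Conversely, minimal claimed bundles have weight at most $1$.

\begin{lemma}\label{lem:minimal}
If type $i$ claims no proper subset of $B$, then $v_i(B)\le w_i(B)\le1$.
\end{lemma}
\begin{proof}
This is clear if $|B|\le1$. Otherwise, for each $g\in B$, both $\{g\}$ and $B\setminus\{g\}$ are worth less than $\alpha$. So all items of $B$ are low-valued and $v_i(B)<2\alpha$, giving $w_i(B)=v_i(B)/(2\alpha)<1$.
\end{proof}

\begin{lemma}[Chernoff bound; see {\cite[Theorem 1.1]{DP}}]\label{lem:chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,1]$. If $0<a\le\mu\le\E[Z]$, then $\Pr[Z<\mu-a]\le e^{-a^2/(2\mu)}$.
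\end{lemma}

\section{Technical Overview}\label{sec:overview}

Besides the instance and $\alpha$, our algorithm takes only a positive integer $b$, the \emph{head start}.

\begin{theorem}\label{thm:main}
For every instance and every distribution $D$ with
\begin{equation}\label{eq:hyp}
p\ \ge\ \frac{8kb}{\gamma n},
\end{equation}
Algorithm~\ref{alg:main} is $\alpha$-MMS competitive with probability at least $1-2n\,e^{-b^2/(4n)}$.
\end{theorem}

Part (a) of the next corollary is the guarantee of \cite[Theorem 3.4]{KMS}, where $D$ is assumed known. Part (b) is the guarantee of \cite[Theorem 3.5]{KMS} for unknown $D$. As in that paper, $k$ may grow with $n$, and the algorithm is given the constant $\epsilon$ or $c$.

\begin{corollary}\label{cor:kms}
Fix $\eta>0$ and let $\alpha=\frac1{2(1+\eta)}$. For a suitable $b$ and all sufficiently large $n$, Algorithm~\ref{alg:main} is $\alpha$-MMS competitive, without knowing $D$, with probability at least
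\begin{enumerate}
\item[(a)] $1-o(e^{-n^{1.5\epsilon}})$, if $p=\omega(k\,n^{\epsilon-1/2})$ for a constant $0<\epsilon<\frac12$;
\item[(b)] $1-o(e^{-n^{c/2}})$, if $p=\omega(k\,n^{-\frac29(1-c)})$ for a constant $0<c<0.1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take $b=\lceil n^{1/2+\epsilon}\rceil$. As $\gamma$ is a positive constant, \eqref{eq:hyp} holds for large $n$. The failure probability is then at most $2n\,e^{-n^{2\epsilon}/4}=o(e^{-n^{1.5\epsilon}})$. For (b), apply (a) with $\epsilon=\frac{5+4c}{18}$, for which $\epsilon-\frac12=-\frac29(1-c)$ and $1.5\epsilon>c/2$.
\end{proof}

\noindent\textbf{Algorithm and Analysis Idea.}
Suppose first that each item is low-valued for some type. Give an agent of type $i$ a chance $t_i(g)/n$ of winning item $g$. She wins weight at least $1$ in expectation, and by Lemma~\ref{lem:minimal} she needs weight at most $1$. So if agents of one type pool their winnings, their stock runs short only through random fluctuations, which are of order $\sqrt n$. We absorb these by letting $b$ dummy agents of each type play first and consume nothing.

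There is room for the dummies because every item is undersubscribed. An agent for whom the item is low-valued uses a chance of only $(1-\gamma)/n$, so $kb/\gamma$ such agents pay for all $kb$ dummies. It does not matter when they arrive, and this is why $D$ need not be learned.

Items that are high-valued for all types create no such room, but any one of them satisfies any agent. If they are few, we give them away first and hold the raffle for the remaining agents. If they are many, no raffle is needed. We use them to serve the early agents, prepare bundles for the types just seen, and wait for those types to return.

\section{Stochastic Arrival of Agents with Known or Unknown Distribution}\label{sec:proof}

\subsection{An (Almost) \texorpdfstring{$\frac12$}{1/2}-MMS-competitive Algorithm}

Let $C$ be the set of \emph{universally high-valued} items, that is, those high-valued for all $k$ types. Put $M'=M\setminus C$ and $r=\max\{0,n-|C|\}$. No item is worth more than $1$, so
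\begin{equation}\label{eq:rest}
v_i(M')\ge r\qquad\text{for every type } i.
\end{equation}

\begin{algo}\label{alg:main}
If $r\le n/4$, run Algorithm~\ref{alg:large}. Otherwise, run Algorithm~\ref{alg:raffle}. An agent for whom the prescribed bundle does not exist receives nothing.
\end{algo}

Call an arrival sequence \emph{rich} if every type occurs at least $kb/\gamma$ times among its last $r$ agents. The following two lemmas are proved in Sections~\ref{sec:large} and~\ref{sec:small}.

\begin{lemma}\label{lem:large}
If $r\le n/4$, then Algorithm~\ref{alg:large} fails with probability at most $k\,e^{-np/8}$.
\end{lemma}

\begin{lemma}\label{lem:small}
If $r>n/4$, then on every fixed rich sequence Algorithm~\ref{alg:raffle} fails with probability at most $n\,e^{-b^2/(4n)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $r>n/4$. Each type occurs at least $np/4$ times in expectation among the last $r$ agents, and $kb/\gamma\le np/8$ by \eqref{eq:hyp}. Lemma~\ref{lem:chernoff} with $\mu=np/4$ and $a=np/8$ gives
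\begin{equation}\label{eq:rich}
\Pr[\text{the sequence is not rich}]\le k\,e^{-np/32}.
\end{equation}
So for every $r$, the two lemmas bound the failure probability by $k\,e^{-np/32}+n\,e^{-b^2/(4n)}$. Finally, \eqref{eq:hyp} implies $k,b\le n$ and $np/32\ge b/4\ge b^2/(4n)$, so the first term is at most the second.
\end{proof}

\subsection{Large Number of Universally High-Valued Items}\label{sec:large}

\begin{algo}[for $r\le n/4$]\label{alg:large}\leavevmode
\begin{enumerate}
\item Give one item of $C$ to each of the first $r$ agents. Let $L$ be the list of their types, with repetitions, and let $R=M'$.
\item While $L$ is nonempty, choose a set $B$ that is inclusion-minimal among the subsets of $R$ claimed by some type in $L$. Reserve $B$ for a type in $L$ that claims it, delete one copy of that type from $L$, and remove $B$ from $R$.
\item Give each later agent an unused bundle reserved for her type if there is one, and an unused item of $C$ otherwise.
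\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Step 1 is possible because $|C|\ge n-r\ge r$. Step 2 maintains $v_i(R)\ge|L|$ for all $i$ in $L$. Indeed, this holds initially by \eqref{eq:rest}, and each $B$ is worth at most $1$ to every type in $L$ by Lemma~\ref{lem:minimal}. In particular $R$ is claimed while $L$ is nonempty, so all $r$ bundles get reserved.

Let $X_i$ and $Y_i$ count type $i$ among the first $r$ and the last $n-r$ agents, respectively. If $X_i\le Y_i$ for all $i$, then all reserved bundles are collected. Only $n-r\le|C|$ agents then need an item of $C$, so everyone is served. By Markov's inequality and $r\le n/4$,
\[
\Pr[X_i>Y_i]\le\E\bigl[2^{X_i-Y_i}\bigr]=(1+p_i)^r(1-p_i/2)^{n-r}\le e^{p_i(3r-n)/2}\le e^{-np/8}.
\]
A union bound over the types completes the proof.
\end{proof}

\subsection{Small Number of Universally High-Valued Items}\label{sec:small}

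\begin{algo}[the raffle, for $r>n/4$]\label{alg:raffle}\leavevmode
\begin{enumerate}
\item Give one item of $C$ to each of the first $n-r=|C|$ agents.
\item For each $g\in M'$, draw an independent uniform \emph{winning number} $U_g\in[0,r)$ and set $f_g=0$. Give each type $i$ an empty \emph{stock} $S_i$.
\item The \emph{participants} are $kb$ dummies, $b$ of each type, followed by the last $r$ agents as they arrive. Process a participant of type $i$ as follows.
\begin{enumerate}
\item For each $g\in M'$, issue her the \emph{ticket} $[f_g,\,f_g+t_i(g))$ and increase $f_g$ by $t_i(g)$. If the ticket contains $U_g$, she \emph{wins} $g$, which is added to $S_i$.
\item If she is not a dummy, give her an inclusion-minimal subset of $S_i$ that she claims, and remove it from $S_i$.
\end{enumerate}
\end{enumerate}
\end{algo}

The tickets for an item are disjoint, so no item is won twice. They depend only on the arrival sequence, not on the winning numbers.

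\begin{proof}[Proof of Lemma~\ref{lem:small}]
\emph{All tickets lie in $[0,r)$.} Each $g\in M'$ is low-valued for some type. As the sequence is rich, at least $kb/\gamma$ of the $kb+r$ tickets for $g$ have length $1-\gamma$, and none is longer than $1$. Hence, at all times,
\begin{equation}\label{eq:fit}
f_g\le kb+r-\gamma\cdot\frac{kb}{\gamma}=r.
\end{equation}

\emph{Each agent is likely to be served.} Consider the $x$-th non-dummy participant of type $i$. Let $W$ be the set of items won by the first $b+x$ participants of that type, of whom she is the last. The dummies take nothing from $S_i$, and her $x-1$ other predecessors take weight at most $1$ each by Lemma~\ref{lem:minimal}. So if $w_i(W)\ge x$, she finds $w_i(S_i)\ge1$ and is served.

By \eqref{eq:fit}, each $g\in M'$ lies in $W$ with probability $(b+x)\,t_i(g)/r$, independently of the other items. Using $t_i(g)w_i(g)=v_i(g)$ and \eqref{eq:rest},
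\begin{equation}\label{eq:mean}
\E[w_i(W)]=\sum_{g\in M'}\frac{(b+x)\,t_i(g)}{r}\,w_i(g)=\frac{b+x}{r}\,v_i(M')\ge b+x.
\end{equation}
We have $x\le n$, and richness implies $b\le n$. Lemma~\ref{lem:chernoff} with $\mu=b+x$ and $a=b$ therefore gives
\[
\Pr[w_i(W)<x]\le e^{-b^2/(2(b+x))}\le e^{-b^2/(4n)}.
\]
A union bound over the last $r$ agents completes the proof.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:kms}.

\section{Extension to a Deterministic Algorithm}\label{sec:det}

\begin{theorem}\label{thm:det}
Suppose that \eqref{eq:hyp} holds and $b^2>4n\ln(kn)$. Then a deterministic algorithm with no access to $D$ is $\alpha$-MMS competitive with probability at least $1-k\,e^{-np/32}$. It runs in polynomial time when $\alpha$ and the item values are rational.
\end{theorem}

This failure bound is no larger than that of Theorem~\ref{thm:main}, and $b=\lceil n^{1/2+\epsilon}\rceil$ meets the extra condition for large $n$. So Corollary~\ref{cor:kms} also holds for this algorithm.

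\begin{proof}
Algorithm~\ref{alg:large} is already deterministic. By Lemma~\ref{lem:large} and \eqref{eq:rich}, it suffices to decide the raffle, one ticket at a time, so that it succeeds on every rich sequence.

\emph{The estimator.} Let $\lambda=b/(2n)\le\frac12$ and $\ell_g=r-f_g$. For a pair $(i,x)\in[k]\times[r]$, call the first $b+x$ participants of type $i$ its \emph{members}. Let $d_g\ge0$ be $(b+x)\,t_i(g)$ minus the total length of the tickets for $g$ issued to members so far. The pair is \emph{live} if $d_g\le\ell_g$ for all $g\in M'$. Liveness does not depend on who wins. Once lost it is never regained, since $\ell_g-d_g$ never increases. For a live pair put
\[
F_{i,x}=(1-\lambda)^{-x}\prod_{g\in M'}\bigl(1-\lambda w_i(g)\,q_g\bigr),
\qquad
q_g=\begin{cases}1&\text{if a member has won } g,\\ 0&\text{if a non-member has won } g,\\ d_g/\ell_g&\text{if nobody has won } g.\end{cases}
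\]
Let $\Phi$ be the sum of these positive numbers over the live pairs. Initially $\sum_g w_i(g)q_g\ge b+x$, by the computation in \eqref{eq:mean}. Since $(1-\lambda)^{-1}\le e^{\lambda+\lambda^2}$, each term starts at most $e^{\lambda^2x-\lambda b}\le e^{-b^2/(4n)}<1/(kn)$. Thus $\Phi<1$ initially.

\emph{The rule.} Suppose a ticket of length $t$ is issued for an item $g$ that nobody has won, and let $\ell$ be the value of $\ell_g$ just before. If $t\ge\ell$, the holder wins; this keeps $\ell_g>0$ for all items not yet won. If $t<\ell$, she wins or loses according to which outcome gives the smaller $\Phi$, winning in case of a tie. The rule takes polynomial time.

\emph{The estimator never increases.} A ticket for an item already won can only remove terms from $\Phi$. For any other ticket, consider a pair that is live afterwards, and let $d$ be its value of $d_g$ just before. Only $q_g$ can change in $F_{i,x}$. If $t\ge\ell$, liveness forces $t=\ell$, with $d=\ell$ if the holder is a member and $d=0$ if not. So $q_g$ is unchanged. If $t<\ell$, average over the two outcomes, giving a win probability $t/\ell$. The mean of the new $q_g$ is
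\[
\frac t\ell+\Bigl(1-\frac t\ell\Bigr)\frac{d-t}{\ell-t}=\frac d\ell\quad\text{for a member,}
\qquad
\Bigl(1-\frac t\ell\Bigr)\frac{d}{\ell-t}=\frac d\ell\quad\text{for a non-member.}
\]
As $F_{i,x}$ is affine in $q_g$, the mean of the new $\Phi$ is at most the old $\Phi$. Hence $\Phi<1$ throughout.

\emph{Everyone is served.} Take a rich sequence and its $x$-th non-dummy participant of type $i$. Once she has her tickets, the pair $(i,x)$ has $d_g=0$ for all $g$, and so is live by \eqref{eq:fit}. Let $W$ be the set won by its members. Since $(1-\lambda)^w\le1-\lambda w$ for $w\in[0,1]$,
\[
(1-\lambda)^{w_i(W)-x}\le F_{i,x}\le\Phi<1.
\]
Thus $w_i(W)>x$, and she is served as in the proof of Lemma~\ref{lem:small}.
\end{proof}

\section{Discussion}

The proof uses the randomness of the arrivals for only two counting statements. Algorithm~\ref{alg:large} needs each type to occur at least as often after the first $r$ arrivals as among them. The raffle needs each type to occur $kb/\gamma$ times among the last $r$, in any order. Any arrival process that is independent of the winning numbers and satisfies these two conditions with high probability can be handled in the same way.

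For fixed $\alpha<\frac12$, Theorem~\ref{thm:det} needs $p$ to be only of order $k\sqrt{(\log n)/n}$. We have not determined how far this can be lowered. The analysis also uses nothing about the maximin share beyond $v_i(g)\le1$ and $v_i(M)\ge n$. It is natural to ask whether a raffle that exploits the maximin partitions themselves can exceed $\frac12$.

\end{document}
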